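\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\AA{\mathbb{A}}
\def\W{\mathbb{W}}
\def\L{\mathcal{L}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\FF{\mathfrak{F}}
\def\sE{\mathscr{E}}
\def\sA{\mathscr{A}}
\def\sB{\mathscr{B}}
\def\sD{\mathscr{D}}
\def\m{\mathsf{m}}
\def\N{\mathsf{N}}
\def\Tr{\mathsf{T}}
\def\bt{\mathbf{t}}
\def\bc{\mathbf{c}}
\def\jv{\langle v\rangle}
\def\lo{\mathrm{lo}}
\def\ul{\mathrm{ul}}

\begin{document}
\title[Steady Landau equation between two plates]
{Steady Landau--Coulomb equation between two plates: hydrodynamic limit and nonlinear slip conditions for all accommodation coefficients in $(0,1]$}
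\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct nonnegative steady solutions of the Landau equation with Coulomb interaction between two Maxwell reflecting plates. We justify their compressible Navier--Stokes--Fourier limit, with viscosity and heat conductivity proportional to $T^{5/2}$, uniformly up to the plates. The temperatures and tangential velocities of the plates are arbitrary, and the estimates are uniform in the accommodation coefficients. When these coefficients are comparable to the Knudsen number, the limit obeys nonlinear slip conditions, with velocity slip and temperature jump of order one. Every solution close to local equilibrium is shown to be of this type. The main tool is the $(x,v)$-mixed weight from the theory of cutoff Knudsen layers. We use one such weight to localize the energy estimate in the absence of a spectral gap, and a second one, singular at grazing velocities, to bound the diffusion coefficients pointwise in $x$. We then add an artificial damping along a slowly varying Maxwellian. The condition for removing it is the fluid system, up to a small error.
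\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The description of the problem}

A gas between two plates with different temperatures and velocities carries constant fluxes of momentum and energy. If the mean free path is short, these fluxes should obey the laws of Newton and Fourier. For Coulomb collisions the predicted coefficients are proportional to $T^{5/2}$ \cite{Br,SH}. This case is delicate, because the free path grows like $|v|^4$ and fast particles from a hot region penetrate far into a cold one \cite{Sh}. We study the question for the problem
\begin{equation}\tag{LP}\label{LP}
\left\{
\begin{aligned}
&\eps v_3\partial_xF=Q(F,F),\quad (x,v)\in(0,1)\times\R^3,\qquad \int_0^1\!\!\int F\d v\d x=1,\\
&F(i,v)|_{n_iv_3>0}=(1-\alpha_i)F(i,Rv)+\alpha_iM_{w,i}(v)\int_{n_iv_3'<0}|v_3'|F(i,v')\d v',\quad i=0,1.
\end{aligned}
\right.
\end{equation}
Here $\eps\in(0,1]$ is the Knudsen number, $\alpha_i\in(0,1]$ are the accommodation coefficients, $n_0=1$, $n_1=-1$ and $Rv=(v_1,v_2,-v_3)$. The plate $x=i$ has temperature $T_i>0$, tangential velocity $u_i\in\R^2\simeq\R^2\times\{0\}$, and Maxwellian $M_{w,i}=(2\pi T_i^2)^{-1}e^{-|v-u_i|^2/2T_i}$. With $\nabla=\nabla_v$, the Landau operator is
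\[
Q(f,g)=\nabla\cdot\big(A[f]\nabla g-B[f]g\big),\qquad
A[f]=\frac{|v|^2\mathrm{Id}-v\otimes v}{|v|^3}*f,\qquad B[f]=-\frac{2v}{|v|^3}*f .
\]
Note that $\nabla\cdot B[f]=-8\pi f$. The collision invariants, and those among them that are even in $v_3$, are
\[
\chi=(1,v_1,v_2,v_3,\tfrac12|v|^2),\qquad \chi^e=(1,v_1,v_2,\tfrac12|v|^2).
\]
For a solution of \eqref{LP} the vector $\int v_3\chi F\d v$ is constant, and its first entry is zero. We write
\[
J=\int v_3(v_1,v_2,\tfrac12|v|^2)F\d v\in\R^3
\]
for the fluxes of tangential momentum and energy.

Let $U=(u,T)$, $U_i=(u_i,T_i)$, and $P=(p,U)\in\mathcal P=\R_+\times\R^2\times\R_+$. The Maxwellian with pressure $p$ and the linearized operator are
\[
M=M_P=\frac pT(2\pi T)^{-3/2}e^{-|v-u|^2/2T},\qquad \L_Pg=-Q(M_P,g)-Q(g,M_P).
\]
It is classical that the form $\int(\L_Pg)\,h/M_P\d v$ is symmetric and nonnegative, with null space $M_P\,\mathrm{span}\,\chi$, see \cite{DL,Guo02}. Put
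\[
\phi=\partial_U\log M_P=\Big(\frac{v_1-u^1}{T},\frac{v_2-u^2}{T},\frac{|v-u|^2-5T}{2T^2}\Big),\qquad u=(u^1,u^2).
\]
The Burnett functions $\psi=\psi_P$, which are odd in $v_3$, and the transport coefficients are given by
\begin{equation}\label{psi}
\L_P(M\psi)=v_3\phi M,\quad \int\chi\otimes\psi M\d v=0,\quad
\Lambda:=\int v_3\phi\otimes\psi M\d v=\mathrm{diag}\Big(\frac\mu T,\frac\mu T,\frac\kappa{T^2}\Big).
\end{equation}
One has $\mu=\mu_*T^{5/2}$ and $\kappa=\kappa_*T^{5/2}$ with constants $\mu_*,\kappa_*>0$, see Lemma \ref{L-CE}.

\subsection{The limit system}

For $k=(\bar k,k_3)\in\R^2\times\R$ set
\[
\Xi(U,k)=-\Big(\frac{\bar k}{\mu(T)},\frac{k_3-u\cdot\bar k}{\kappa(T)}\Big),\qquad Z(U)=\big(u,2T+\tfrac12|u|^2\big).
\]
The fluid problem, for a function $U(x)$ and constants $p,J$, is
\begin{equation}\tag{NSF}\label{NSF}
\eps\partial_xU=\Xi(U,J),\qquad
\frac{p\,\big(Z(U_i)-Z(U(i))\big)}{\sqrt{2\pi T(i)}}=\frac{n_iJ}{\alpha_i},\qquad
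p\int_0^1\frac{\d x}{T}=1 .
\end{equation}
The first equation says that $J=-\eps(\mu\partial_xu,\ \kappa\partial_xT+\mu u\cdot\partial_xu)$. It is the steady compressible Navier--Stokes--Fourier system, integrated once. The second one is equivalent to the nonlinear slip conditions
\begin{equation}\label{slip}
\eps\mu\,n_i\partial_xu=\frac{\alpha_i\,p}{\sqrt{2\pi T}}(u-u_i),\qquad
\eps\kappa\,n_i\partial_xT=\frac{\alpha_i\,p}{\sqrt{2\pi T}}\Big(2(T-T_i)-\frac{|u-u_i|^2}2\Big)
\end{equation}
at $x=i$.

The gas and the two plates act as three resistances in series. Accordingly, our small parameter is
\[
\eta=\big(\eps^{-1}+\alpha_0^{-1}+\alpha_1^{-1}\big)^{-1}\le\eps,
\]
and we put $\bt=(t,t_0,t_1)=(\eta/\eps,\eta/\alpha_0,\eta/\alpha_1)$. With $J=\eta k$, \eqref{NSF} reads
\begin{equation}\label{Ft}
\partial_xU=t\,\Xi(U,k),\qquad
\frac{p\,\big(Z(U(i))-Z(U_i)\big)}{\sqrt{2\pi T(i)}}+n_it_ik=0,\qquad
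p\int_0^1\frac{\d x}{T}-1=0 .
\end{equation}
This makes sense for every $\bt$ in the closed simplex $\mathbb T=\{\bt\in[0,1]^3:t+t_0+t_1=1\}$. Given $\zeta=(p,U(0),k)\in\R^7$, solve the ODE in \eqref{Ft}, and let $\G_\bt(\zeta)\in\R^7$ collect the left-hand sides of the remaining equations. This map is defined and smooth on the relatively open set of $(\bt,\zeta)$ for which $p>0$ and the ODE has a solution on $[0,1]$ with $T>0$.

\subsection{Toolbox}

\subsubsection{Notations}
We mostly use the variable $y=x/\eps\in I=(0,L)$, where $L=1/\eps\ge1$. The endpoints are $y_0=0$ and $y_1=L$, and a prime denotes $\partial_y$. We write $\jv=(1+|v|^2)^{1/2}$, $\bar v=(v_1,v_2)$ and $z=\min\{|v_3|,1\}$. The bracket $\langle\cdot,\cdot\rangle$ extends the scalar product of $L^2(\R^3)$. The norm $\|r\|_\ul$ is the supremum of $\|r\|_{L^2(I')}$ over the subintervals $I'\subset I$ of length one. At the plates we use
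\[
\B_ig=\big(g(y_i,v)-(1-\alpha_i)g(y_i,Rv)\big)\big|_{n_iv_3>0},\qquad
e_i[g]=\int_{n_iv_3<0}|v_3|\chi^eg(y_i)\d v .
\]
We call $\int_{n_iv_3>0}|v_3|\chi^eb\d v$ the \emph{half-range moments} of $b$. Directly from the definitions,
\begin{equation}\label{half}
\int_{n_iv_3>0}|v_3|\chi^e\,\B_ig\d v=n_i\int v_3\chi^eg(y_i)\d v+\alpha_ie_i[g].
\end{equation}

The half-range moments of $M_P$ are
\[
\m(P)=(\m^0,\dots,\m^3)=\frac p{\sqrt{2\pi T}}\,(1,Z(U)).
\]
The map $\m$ is a diffeomorphism from $\mathcal P$ onto the convex cone $\{\m^0>0,\ 2\m^0\m^3>(\m^1)^2+(\m^2)^2\}$. We write $M[\m]$ for the Maxwellian with half-range moments $\m$. In particular $\varrho M_{w,i}=M[\varrho(1,Z(U_i))]$.

By Lemma \ref{L-fluid} below, the values $(p,U(x))$ of all solutions of \eqref{Ft}, $\bt\in\mathbb T$, form a compact set. We fix \emph{any} compact $\K_0\subset\mathcal P$ containing this set in its interior. We then fix a compact $\K\subset\mathcal P$ such that $\m(\K)$ is convex and contains in its interior the points $\m(P)$ and $\m^0(P)(1,Z(U_i))$, $P\in\K_0$. Finally we choose $a>0$ with
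\[
5a(2T+|u|^2)\le1\quad\text{on }\K .
\]
A small number $\hbar\in(0,\min\{a,\frac18\}]$ will be fixed after Lemma \ref{L-energy}. Constants $c,C$ may depend on $U_0,U_1$ and these choices. They never depend on $\eps,\alpha_0,\alpha_1$.

\subsubsection{Function spaces}
Let $\AA(v)$ be the symmetric matrix with $|\xi|_\AA^2:=\xi\cdot\AA\xi=\jv^{-3}(|\xi|^2+|v\times\xi|^2)$. Thus $\jv^{-3}|\xi|^2\le|\xi|_\AA^2\le\jv^{-1}|\xi|^2$ and $|v|_\AA^2\le\jv^{-1}$. For $\beta\in\R$ the Hilbert space $V_\beta$ has the norm
\[
|g|_{V_\beta}^2=\int e^{2\beta|v|^2}\big(|\nabla g|_\AA^2+\jv^{-1}g^2\big)\d v .
\]
We put $V=V_0$ and $V_\beta^*=(V_{-\beta})'$. The space $C_c^\infty$ is dense in $V_\beta$. A translation in $v$ changes $\AA$ and $\jv$ only by bounded factors. We also use
\[
\W_\beta(I)=\{g\in L^2(I;V_\beta):v_3\partial_yg\in L^2(I;V_\beta^*)\},
\]
and two norms without derivatives,
\[
|f|_\sharp^2=\int z^{1-2\hbar}e^{a|v|^2}f^2\d v,\qquad |f|_\lo=\|z^{-1/4}\jv^7f\|_{L^2}.
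\]
Since $\hbar>0$, the norm $|f|_\sharp$ controls $\int e^{a|v|^2/4}|f|\d v$, hence every moment of $f$.

Elements of $\W_a(I)$ have traces at every $y\in\bar I$, see Lemma \ref{L-trace}. By a \emph{solution} of \eqref{LP} we mean a function $F\in\W_a(I)$ with $\sup_y|F(y)|_\sharp<\infty$ and unit mass, which satisfies the equation in distributions and the boundary conditions in the sense of traces.

\subsubsection{Energy functionals}
For $\iota=(y_*,\varsigma)\in\bar I\times(0,1]$ and $s=|y-y_*|$, the two mixed weights are built from
\begin{equation}\label{weights}
\sigma(s,v)=\sqrt{s+\jv^4}-\jv^2,\qquad
D=\Big(\varsigma+\frac{s}{\langle\bar v\rangle}+|v_3|^3\Big)^{1/3},\qquad d=\min\{D,1\}.
\end{equation}
They are
\[
w_0=e^{a|v|^2-\hbar\sigma},\qquad w_1=\jv^{-1}d^{-\hbar}w_0 .
\]
Both are even in $v_3$. The parameter $\varsigma$ only serves to keep $d$ away from zero. Set
\[
[f]^2=\|f\|_{L^2(I;V)}^2+\iint\jv^{-1}d^{-2}f^2\d v\d y,\qquad
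\Tr(f)=\sup_{y\in\bar I}\big\||v_3|^{1/2}f(y)\big\|_{L^2}.
\]
Solutions, sources and boundary data are measured by
\begin{align*}
\sE_\iota(g)&=\|w_0g\|_{L^2(I;V)}+[w_1g]+\Tr(w_1g),&\sE&=\sup_\iota\sE_\iota,\\
\sA_\iota(S)^2&=\inf_{S=\nabla\cdot G+G_0}\iint(w_0^2+w_1^2)\big(G\cdot\AA^{-1}G+\jv G_0^2\big)\d v\d y,&\sA&=\sup_\iota\sA_\iota,
\end{align*}
and $\sB(b)=\|e^{3a|v|^2}b\|_{L^2}$. The functions in $L^2(I;V_a)\cap C(\bar I;L^2(|v_3|\d v))$ with $\sE(g)<\infty$ form a Banach space.

\subsection{Main results}

\subsubsection{Existence and hydrodynamic limit}

\begin{theorem}\label{T1}
Let $T_0,T_1>0$ and $u_0,u_1\in\R^2$ be arbitrary. There are $\eta_0,\lambda,C>0$ such that, for all $\eps,\alpha_0,\alpha_1\in(0,1]$ with $\eta\le\eta_0$, the problem \eqref{LP} has a solution $F\ge0$ with the following properties.
\begin{enumerate}
\item The fluxes $J$ of $F$ satisfy $|J|\le C\eta$. There is $\bar P=(p,\bar U(x))\in\K_0$ which satisfies $\eps\partial_x\bar U=\Xi(\bar U,J)$ exactly, and the other equations of \eqref{NSF} up to errors at most $C\eta$, such that
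\[
\sup_{0\le x\le1}|F(x)-M_{\bar P(x)}|_\sharp\le C\eta .
\]
\item There is $P=(p,U(x))$ with $|U-\bar U|\le C\eta$ such that, for all $x\in[0,1]$,
\begin{equation}\label{layer}
\big|F-M_P\big(1-\psi_P\cdot\Xi(U,J)\big)\big|_\sharp\le C\eta\Big(e^{-\lambda\sqrt{\min\{x,1-x\}/\eps}}+\eta\Big).
\end{equation}
\end{enumerate}
Consequently, if $\eta\to0$ and $\bt\to\bt_\infty$, then along a subsequence $F\to M_{(p,U)}$ uniformly in $x$ and $J/\eta\to k$, where $(p,U,k)$ solves \eqref{Ft} with $\bt=\bt_\infty$.
\end{theorem}

\begin{remark}[The three regimes]
The condition $\eta\le\eta_0$ holds for all $\alpha_i\in(0,1]$ as soon as $\eps\le\eta_0$. If $\alpha_i\gg\eps$, the limit satisfies $U(i)=U_i$. If $\alpha_i\sim\eps$, it satisfies \eqref{slip}, and the gas at the plate is in general far from the wall Maxwellian. If $\alpha_0,\alpha_1\ll\eps$, the state is asymptotically uniform, with $(\alpha_0+\alpha_1)Z(U)=\alpha_0Z(U_0)+\alpha_1Z(U_1)$.
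\end{remark}

\subsubsection{Solutions close to local equilibrium}

\begin{theorem}\label{T2}
There is $\delta>0$ such that the following holds, after decreasing $\eta_0$. Let $\eta\le\eta_0$. Every solution of \eqref{LP} with
\begin{equation}\label{LTE}
\sup_{0\le x\le1}\ \min_{P\in\K_0}|F(x)-M_P|_\sharp\le\delta
\end{equation}
is nonnegative and has the properties {\rm(1)} and {\rm(2)} of Theorem \ref{T1}.

Suppose in addition that $u_0=u_1$, or that $\eps\le\delta\min\{\alpha_0,\alpha_1\}$. Then \eqref{NSF} has exactly one solution $(P_*,J_*)$, the problem \eqref{LP} has exactly one solution satisfying \eqref{LTE}, and
\[
\sup_{0\le x\le1}|F(x)-M_{P_*(x)}|_\sharp\le C\eta,\qquad |J-J_*|\le C\eta^2 .
\]
\end{theorem}

\begin{remark}[The $T^{5/2}$ law]
Let $\alpha_0,\alpha_1$ be fixed and $u_0=u_1=0$. Then $\bt=(1,0,0)+O(\eps)$. By Theorem \ref{T2} and Lemma \ref{L-fluid}, the temperature of $F$ is $\big((1-x)T_0^{7/2}+xT_1^{7/2}\big)^{2/7}+O(\eps)$ uniformly in $x$, and the heat flux is
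\[
J_3=\tfrac27\,\eps\kappa_*\big(T_0^{7/2}-T_1^{7/2}\big)+O(\eps^2).
\]
\end{remark}

\begin{remark}[Scope]
The number $\delta$ does not depend on $\eps$, and \eqref{LTE} does not prescribe a profile. We do not prove uniqueness outside the class \eqref{LTE}. When the plates are in relative motion and the slip is of order one, we do not know whether \eqref{NSF} has only one solution. The model has one species and no electric field.
\end{remark}

\subsection{Outline of existence of the solutions to \eqref{LP}}\label{S-outline}

First, we separate eight fluxes from the unknown. Let $\Theta_P=(\chi,\psi_P)$ and
\[
\FF_P[g]=\int v_3\Theta_P\,g\d v=:(\mathfrak f,\mathfrak g)\in\R^5\times\R^3 .
\]
By \eqref{psi} and parity, the Chapman--Enskog term $\C=\C(P,k)=-M_P\psi_P\cdot\Xi(U,k)$ satisfies
\begin{equation}\label{FC}
\FF_P[\C]=(0,k_1,k_2,0,k_3,0,0,0).
\end{equation}
We look for $F$ in the form
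\begin{equation}\label{ansatz}
F=M_P+\eta h,\qquad h=\C+g,\qquad \FF_P[g]=0,
\end{equation}
where $p$ and $k$ are constant and, for an unknown function $r(y)\in\R^3$,
\begin{equation}\label{U-eq}
U'=\eta\big(\Xi(U,k)+r\big).
\end{equation}
Since $\L_P\C=-v_3M\phi\cdot\Xi$, the Landau equation is equivalent to $v_3\partial_yg+\L_Pg=S$ with
\begin{equation}\label{S}
S=-v_3M\phi\cdot r-\eta v_3(\Xi+r)\cdot\partial_U\C+\eta Q(h,h).
\end{equation}

Second, we rewrite the reflection law. Put $\m_i=\m(P(y_i))$ and
\begin{equation}\label{Delta}
\Delta_i=n_it_i(0,k)+\eta e_i[h],\qquad \N(\m,\Delta)=M[\m+\Delta]-M[\m]-\Delta\cdot\partial_\m M[\m].
\end{equation}
The function $\N$ has zero half-range moments, while $\Delta\cdot\partial_\m M\in M\,\mathrm{span}\,\chi^e$. We leave the latter part free, and take as boundary data
\begin{equation}\label{b}
b_i=-\B_i\C+t_i^{-1}\N(\m_i,\Delta_i).
\end{equation}

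Third, we replace the constraint $\FF_P[g]=0$ by an artificial damping. Let $\mathsf G_P=\int\Theta_P\otimes\Theta_PM_P\d v$. This matrix is invertible because the entries of $\Theta_P$ are linearly independent. Define
\[
\mathbf D_Pg=M_P\,\Theta_P\cdot\mathsf G_P^{-1}\FF_P[g],\qquad\text{so that}\quad\langle\mathbf D_Pg,\Theta_P\rangle=\FF_P[g].
\]
The damped problem, with unknowns $g$ and $\bc_0,\bc_1\in\R^4$, is
\begin{equation}\tag{LD}\label{LD}
\left\{
\begin{aligned}
&v_3\partial_yg+\L_Pg+\mathbf D_Pg=S,\\
&\B_ig=M_{P(y_i)}\bc_i\cdot\chi^e+b_i\quad(i=0,1),\qquad \FF_P[g](0)=\mathbf z\in\R^8 .
\end{aligned}
\right.
\end{equation}
We solve it uniformly in $L$ and $\alpha_i$, and then insert \eqref{S}, \eqref{b} and $\mathbf z=0$.

Finally, the damping vanishes for a suitable $r=O(\eta)$. What remains is a system of seven equations for $\zeta$, which is a small perturbation of $\G_\bt(\zeta)=0$.

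\subsection{Methodology and novelties}

Our starting point is the work of Jiang, Luo and Wu \cite{JLW} on cutoff Knudsen layers at a wall whose temperature and velocity differ from those of the gas.

{\bf (I) A mixed weight for localization.} We need estimates that are uniformly local in $y$. A cutoff in $y$ alone produces an error of size $|v_3|$, whereas the dissipation is only $\jv^{-1}$. In \cite{JLW}, following Chen, Liu and Yang \cite{CLY}, the same mismatch is removed by a weight $e^{\hbar\sigma(x,v)}$ for which $v_3\sigma_x$ is bounded by the collision frequency. The function $\sigma$ in \eqref{weights} is the Coulomb version. We use it with a negative exponent and a movable center to define the norms, and with a positive exponent to prove \eqref{layer}.

{\bf (II) A mixed weight at grazing velocities.} The energy method controls $g$ in $L^\infty_yL^2(|v_3|\d v)$. This misses a bound on $A[g]$ by a logarithm. In \cite{JLW} a similar gap is closed by a small negative power of $|v_3|$. That weight is not compatible with diffusion in $v$. We replace it by $d^{-\hbar}$, which has the scaling $y\sim|v_3|^3$ known from the kinetic Fokker--Planck equation \cite{HJV}. The errors are absorbed by a Hardy inequality. We derive it from a trace estimate that goes back to Baouendi and Grisvard \cite{BG}.

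{\bf (III) Artificial damping along a varying Maxwellian.} Damping and its later removal are due to Ukai, Yang and Yu \cite{UYY}. The fluxes $\mathfrak g$ were introduced into this scheme by Golse \cite{Go}, and both ideas are used in \cite{JLW}. Here the Maxwellian depends on the solution, as in the decomposition of Liu, Yang and Yu \cite{LYY}, but it is selected by $\mathfrak g=0$. No Hilbert expansion is needed.

{\bf (IV) Nondissipative walls.} As observed in \cite{JLW}, the indefinite part of the boundary energy involves only velocity averages of the trace, and these are controlled from the interior. We treat the corresponding amplitudes $\bc_i$ as unknowns. The rest of the mismatch between gas and wall is the term $\N$, which depends on $g$ only through $\eta e_i[h]$. The uniform linear estimate follows from a Liouville theorem by compactness, in the manner of \cite{AL}. Large temperature ratios are handled by a weak Gaussian weight. Such weights were used for the Landau equation near a global Maxwellian in \cite{CM17}.

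\subsection{Historical remarks}

For the cutoff Boltzmann equation between diffusely reflecting plates, Esposito, Lebowitz and Marra \cite{ELM94,ELM95} proved the compressible Navier--Stokes limit when the temperature gap and the relative velocity are small. Duan, Liu, Yang and Zhang \cite{DLYZ} justified the temperature jump of order $\eps$ in the heat transfer problem. Esposito, Guo, Marra and Wu \cite{EGMW} treated three-dimensional domains with a small temperature variation. See \cite{CZ,Me} for recent steady states near a global Maxwellian. Small accommodation coefficients were studied formally in \cite{AIO}. Linear Navier conditions were derived in the incompressible regime in \cite{MS,JM}. The half-space theory for the full range of cutoff kernels is in \cite{JLW,JLWY}.

For the Landau equation, fluid limits and weak shock profiles have been obtained in the absence of walls, see for instance \cite{Guo06,ABN}. The results with walls \cite{GHJO,DLSS,CM24,OW} concern the evolution problem at a fixed Knudsen number, near a global Maxwellian. We know of no published hydrodynamic limit for the steady Landau equation with accommodating walls, even for nearly equal wall data. Nor do we know a published rigorous derivation of \eqref{slip} with slip and jump of order one.

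\subsection{Organization of the paper}

Section \ref{S-pre} states the preliminary lemmas. Section \ref{S-energy} gives the weighted energy estimate, and Section \ref{S-lin} solves \eqref{LD}. The two theorems are proved in Sections \ref{S-NL} and \ref{S-uni}. Sections \ref{S-trace}--\ref{S-fluid} contain the postponed proofs.

\section{Preliminaries}\label{S-pre}

\subsection{Properties of the mixed weights}

\begin{lemma}\label{L-w}
We have $\sqrt s-\jv^2\le\sigma\le\sqrt s$, $0\le\sigma(s,0)-\sigma(s,v)\le|v|^2$ and $d\ge z$. Moreover, with an absolute constant $C$,
\[
|v_3\partial_y\sigma|+|\nabla\sigma|_\AA^2\le C\jv^{-1},\qquad
|v_3\partial_y\log d|+|\nabla\log d|_\AA^2\le C\jv^{-1}d^{-2}.
\]
\end{lemma}

\begin{proof}
One has $0\le\partial_s\sigma\le\frac12\jv^{-2}$, and the derivative of $\sigma$ with respect to $\jv^2$ lies in $[-1,0]$. On $\{D<1\}$ we have $|v_3|\le D$ and $\langle\bar v\rangle\sim\jv$. There, $|\partial_y\log D|=(3\langle\bar v\rangle D^3)^{-1}$ and $|\nabla\log D|\le C/D$.
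\end{proof}

\begin{lemma}[Trace and Hardy inequalities]\label{L-trace}
Let $I$ be an interval of length at least one, possibly unbounded. Let $f\in\W_0(I)$ with $|v_3|^{1/2}f\in L^2(I\times\R^3)$, and suppose that
\[
\Big|\int_I\langle v_3\partial_yf,h\rangle\d y\Big|\le K[h]\qquad\text{for all }h\in L^2(I;V).
\]
Then $f\in C(\bar I;L^2(|v_3|\d v))$ and, with an absolute constant $C$,
\begin{equation}\label{TH}
\Tr(f)+[f]\le C\big(\|f\|_{L^2(I;V)}+\||v_3|^{1/2}f\|_{L^2(I\times\R^3)}+K\big).
\end{equation}
With $f_-=\max\{-f,0\}$, the following identities hold in the sense of absolutely continuous functions:
\begin{equation}\label{Green}
\partial_y\int v_3f^2\d v=2\langle v_3\partial_yf,f\rangle,\qquad
\partial_y\int v_3f_-^2\d v=-2\langle v_3\partial_yf,f_-\rangle .
\end{equation}
\end{lemma}

The proof is in Section \ref{S-trace}. Taking $\varsigma=1$ and $f=\jv^{-1}e^{a|v|^2}g$, we see that $g\mapsto g(y)$ is bounded from $\W_a(I)$ to $L^2(|v_3|\jv^{-2}e^{2a|v|^2}\d v)$.

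\subsection{Properties of the collision operator}

The next three lemmas are proved in Section \ref{S-Q}.

\begin{lemma}\label{L-coef}
Let $\mathcal N(f)$ be either $|f|_\lo$ or $|f|_\sharp$. Then
\[
|\xi\cdot A[f]\xi|\le C\mathcal N(f)|\xi|_\AA^2,\quad
\|B[f]\|_{L^3+L^\infty}\le C\mathcal N(f),\quad
\int h^2B[f]\cdot\AA^{-1}B[f]\d v\le C\mathcal N(f)^2|h|_V^2 .
\]
For the first choice of $\mathcal N$ the constant is absolute. In particular, $|Q(f,g)|_{V_\beta^*}\le C_\beta\mathcal N(f)|g|_{V_\beta}$.
\end{lemma}

\begin{lemma}\label{L-gard}
Let $0<a_1\le a_2$, and let $P$ range over a compact set on which $a_2(2T+|u|^2)<1$. Let $w(v)>0$ satisfy $\nabla\log w=2\beta(v)v+\xi_1$, where $a_1\le\beta\le a_2$ and $\jv^{1/2}|\xi_1|_\AA$ is bounded. If $f=wg\in V$, then
\[
-\langle Q(M_P,g),w^2g\rangle\ge c|f|_V^2-C\int_{|v|\le R_0}f^2\d v-C\int\big(|\xi_1|_\AA^2+\jv^{-1/2}|\xi_1|_\AA\big)f^2\d v .
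\]
The constants $c,C,R_0$ depend only on $a_1,a_2$ and the compact set.
\end{lemma}

\begin{lemma}\label{L-CE}
The first two relations in \eqref{psi} determine $\psi_P$, and $\Lambda$ has the stated form. The map $P\mapsto\psi_P$ is smooth with values in $V_{-\beta}$ for every $\beta>0$. The map $P\mapsto M_P\psi_P$ is smooth near $\K$ with values in $V_{4a}$. For $P\in\K$ and $g\in V_a$,
\begin{equation}\label{adj}
\langle\L_Pg,\chi\rangle=0,\qquad \langle\L_Pg,\psi_P\rangle=\int v_3\phi g\d v .
\end{equation}
If $u=0$, $g\in V_{1/4T}$ and $\FF_P[g]=0$, then
\begin{equation}\label{coer}
\langle\L_Pg,g/M_P\rangle\ge c_P|g|_{V_{1/4T}}^2,\qquad c_P>0.
\end{equation}
\end{lemma}

In particular $|\FF_P[g]|\le C|g|_\sharp$ on $\K$. The same bound holds for the derivatives of $\FF_P[g]$ in $P$.

\subsection{Properties of the energy functionals}

Let $\beta,\tau>0$. By the Sobolev inequality in the variable $v_3$, there is a compact set $\Omega\subset\{v_3\ne0\}$ such that
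\begin{equation}\label{lo}
|g|_\lo\le\tau|g|_{V_\beta}+C_{\beta,\tau}\|g\|_{L^2(\Omega)} .
\end{equation}
Hence $V_\beta$ is compactly embedded for the norm $|\cdot|_\lo$. On a neighborhood of $\Omega$ one may divide by $v_3$. So, by the Aubin--Lions lemma, $\W_\beta(I)$ is compactly embedded in $L^2(I;|\cdot|_\lo)$ when $I$ is bounded.

\begin{lemma}\label{L-fun}
Uniformly in $\iota$ and $L\ge1$,
\begin{gather}
\sup_y|e^{a|v|^2/4}g(y)|_\sharp\le C\sE(g),\qquad
\int_Ie^{-2\hbar\sqrt s}|g|_{V_a}^2\d y\le C\sE_\iota(g)^2,\label{X1}\\
\sA_\iota(Q(f,g))\le C\sup_y|f(y)|_\sharp\ \sE_\iota(g),\label{X2}\\
\big\||S|_{V_a^*}\big\|_\ul\le C\sA(S),\qquad
\sA_\iota(S)^2\le C\int_Ie^{-2\hbar\sqrt s}|S|_{V_{3a}}^2\d y,\label{X3}\\
\sE(g)\le C\sup_y|g(y)|_{V_{3a}}\qquad\text{for }g\in C(\bar I;V_{3a}).\label{X4}
\end{gather}
\end{lemma}

\begin{proof}
For the first bound, evaluate the norm in $\Tr(w_1g)$ at $y=y_*$ and let $\varsigma\to0$. By Lemma \ref{L-w},
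\[
\iint w_j^2\big(|\nabla g|_\AA^2+\jv^{-1}g^2\big)\d v\d y\le C\sE_\iota(g)^2,\qquad j=0,1.
\]
This gives the second bound in \eqref{X1}. It also gives \eqref{X2}, by Lemma \ref{L-coef} with $h=w_jg$. The first bound in \eqref{X3} holds because $\sigma\le1$ for $s\le1$.

For the remaining bounds use $w_j\le Ce^{-\hbar\sqrt s}e^{2a|v|^2}d^{-\hbar}$. The Sobolev inequality in $v_3$ and $d\ge z$ give the second bound in \eqref{X3}. They also control $\Tr(w_1g)$ in \eqref{X4}. For the other terms in \eqref{X4}, we use the same Sobolev inequality together with
\[
d^{-2\hbar}\le1+(\langle\bar v\rangle/s)^{2\hbar/3},\qquad
\int_{D<1}D^{-2-2\hbar}\d v_3\le C(\langle\bar v\rangle/s)^{(1+2\hbar)/3}.
\]
Both right-hand sides are integrable against $e^{-2\hbar\sqrt s}\d s$, and powers of $\jv$ are absorbed by the Gaussian.
\end{proof}

\subsection{Properties of the limit system}

\begin{lemma}\label{L-fluid}
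The set $\mathcal Z=\{(\bt,\zeta):\bt\in\mathbb T,\ \G_\bt(\zeta)=0\}$ is compact, and so is the set of values of the corresponding profiles in $\mathcal P$. There is $t_*>0$ with the following property. If $t_0+t_1\le t_*$, or if $u_0=u_1$, then $\G_\bt$ has exactly one zero, and its differential there is invertible.
\end{lemma}

The proof is in Section \ref{S-fluid}.

\section{Weighted energy estimate}\label{S-energy}

In the following lemma $\hbar$ is a free parameter. Moreover, the term $a|v|^2$ in $w_0$ is replaced by $\varphi(|v|^2)$, where $\varphi$ is Lipschitz, $\varphi(0)=0$, and the slope of $\varphi$ lies in $[a_1,a_2]$.

\begin{lemma}\label{L-energy}
Let $a_1,a_2$ and a compact set of parameters be as in Lemma \ref{L-gard}. There are $\hbar_0\in(0,\frac18]$ and $C$, depending only on these, such that the following holds for $0<\hbar\le\hbar_0$.

Let $I$ have length at least one, let $P(y)$ be measurable with values in the compact set, and let $\alpha_i\in[0,1]$. Suppose that $w_0g\in L^2(I;V)$, $v_3\partial_yg+\L_Pg=S$, and $\B_ig=b_i$ at each finite endpoint. Then $\sE_\iota(g)\le C\sD$, where
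\[
\sD=\sA_\iota(S)+\sum_i\|\jv^2w_0(y_i)b_i\|_{L^2}+\Big(\int_Ie^{-2\hbar\sqrt s}|g|_\lo^2\d y\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $\sD<\infty$. All constants in this proof are independent of $\hbar$.

{\bf Step 1. The nonlocal term.} Take $\hbar_0$ so small that $a_2+\hbar_0<1/2T$ on the compact set. We have
\[
w_j^2\le Ce^{-2\hbar\sqrt s}e^{2(a_2+\hbar_0)|v|^2}z^{-1/4},\qquad z^{-1/4}\in L^3_{\rm loc}.
\]
Apply the first two bounds of Lemma \ref{L-coef} to $G=A[g]\nabla M-B[g]M$. This gives $\sA_\iota(Q(g,M))\le C\sD$. Thus
\[
v_3\partial_yg=Q(M,g)+\tilde S,\qquad \sA_\iota(\tilde S)\le C\sD .
\]
Put $f_j=w_jg$ and $E_j=\|f_j\|_{L^2(I;V)}$. Since $\varsigma>0$, we have $f_j\in\W_0(I)$, and
\begin{equation}\label{fj}
\langle v_3\partial_yf_j,h\rangle=\int v_3(\partial_y\log w_j)f_jh\d v+\langle Q(M,g)+\tilde S,w_jh\rangle .
\end{equation}

{\bf Step 2. Trace and Hardy terms.} By Lemma \ref{L-w},
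\[
|v_3\partial_y\log w_1|\le C\hbar\jv^{-1}d^{-2},\qquad |\nabla\log w_1|_\AA\le C\jv^{-1/2}(1+\hbar/d).
\]
Hence \eqref{fj} and Lemma \ref{L-coef} show that $f_1$ satisfies the hypothesis of Lemma \ref{L-trace} with $K=C(E_1+\hbar[f_1]+\sD)$. Also $|v_3|f_1^2\le\jv^{-1}f_0^2$. For small $\hbar_0$ we obtain
\begin{equation}\label{e1}
\Tr(f_1)+[f_1]\le C(E_0+E_1+\sD).
\end{equation}

{\bf Step 3. Energy.} For incoming $v$, the boundary condition and the evenness of $w_j$ give
\[
f_j(y_i,v)^2-f_j(y_i,Rv)^2\le2|w_jb_i|\,|f_j(y_i,Rv)|+(w_jb_i)^2 .
\]
Apply \eqref{Green} to $f_j$ multiplied by a radial cutoff in $v$. An infinite endpoint contributes nothing, because the flux is integrable in $y$. Remove the cutoff, using $|f_0|\le\jv|f_1|$ and $|v_3|^{1/2}w_1\le w_0$. The result is
\[
\int_I\langle v_3\partial_yf_j,f_j\rangle\d y\ge-C\sD\big(\Tr(f_1)+\sD\big).
\]

Now take $h=f_j$ in \eqref{fj} and use Lemma \ref{L-gard}. For $j=0$ we have $|\xi_1|_\AA\le C\hbar\jv^{-1/2}$. For $j=1$ we have $|\xi_1|_\AA\le C\hbar\jv^{-1/2}d^{-1}+\jv^{-5/2}$. The last term produces $C\int\jv^{-3}f_1^2\d v$, which is absorbed after enlarging $R_0$. Finally, $\iint_{|v|\le R_0}f_j^2\le C\sD^2$. Therefore
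\[
E_0^2\le C\hbar E_0^2+C\sD\big(E_0+\Tr(f_1)+\sD\big),\qquad
E_1^2\le C\hbar[f_1]^2+C\sD\big([f_1]+\Tr(f_1)+\sD\big).
\]
For small $\hbar_0$, the second inequality and \eqref{e1} give $E_1+[f_1]+\Tr(f_1)\le C(E_0+\sD)$. The first one then gives $E_0\le C\sD$.
\end{proof}

From now on $\hbar=\min\{\hbar_0,a\}$, where $\hbar_0$ corresponds to $a_1=a_2=a$ and the set $\K$.

\section{The linear damped problem \eqref{LD}}\label{S-lin}

\subsection{A Liouville theorem}

\begin{lemma}\label{L-liou}
Let $P\in\K$ be constant and $\alpha_i\in[0,1]$. Let $I$ be a bounded or unbounded interval of length at least one. Suppose that $\||g|_{V_a}\|_\ul<\infty$ and
\[
v_3\partial_yg+\L_Pg=0,\qquad\FF_P[g]=0,\qquad \B_ig=M\bc_i\cdot\chi^e\ \text{ at each finite endpoint}.
\]
Then $g=0$ and $\bc_i=0$.
\end{lemma}

\begin{proof}
{\bf Step 1. Gain of Gaussian decay.} After a translation in $\bar v$, we may assume $u=0$ and $\||g|_{V_{a/2}}\|_\ul<\infty$. Apply Lemma \ref{L-energy} with
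\[
a_1=a/4,\qquad a_2=3/8T,\qquad \varphi(\tau)=\min\{a_2\tau,\ a_1\tau+N\},
\]
and with an admissible exponent at most $a/8$ in place of $\hbar$. Then $w_0g\in L^2(I;V)$, and $\sD$ is bounded independently of $N$ and $\iota$. Letting $N\to\infty$, we get
\begin{equation}\label{gain}
\big\||g|_{V_{3/8T}}\big\|_\ul+\sup_y\int|v_3|g^2M^{-1}\d v<\infty .
\end{equation}

{\bf Step 2. The entropy flux.} Let $\Psi(y)=\int v_3g^2M^{-1}\d v$. It is bounded. By \eqref{Green} and \eqref{coer}, $\Psi'\le-2c_P|g|_{V_{1/4T}}^2$. Thus $g\in L^2(I;V_{1/4T})$. Together with \eqref{gain}, this shows that the integral of $|\Psi|$ over a unit interval tends to zero as the interval goes to infinity. Since $\Psi$ is monotone, it tends to zero at any infinite endpoint.

We claim that $n_i\Psi(y_i)\le0$ at a finite endpoint. If $\alpha_i=0$, then \eqref{half} shows that $M\bc_i\cdot\chi^e$ has zero half-range moments. Hence $\bc_i=0$, $g(y_i)$ is even in $v_3$, and $\Psi(y_i)=0$. If $\alpha_i>0$, put $\tilde g=g-\alpha_i^{-1}M\bc_i\cdot\chi^e$, so that $\B_i\tilde g=0$. Since $\int v_3\chi^eg\d v=0$ and $\chi^e$ is even,
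\[
n_i\Psi(y_i)=n_i\int v_3\frac{\tilde g(y_i)^2}M\d v=-\big(1-(1-\alpha_i)^2\big)\int_{n_iv_3<0}|v_3|\frac{\tilde g(y_i)^2}M\d v\le0 .
\]

So the nonincreasing function $\Psi$ is nonpositive at the left end and nonnegative at the right end. Hence $\Psi=0$, then $g=0$, and then $\bc_i=0$.
\end{proof}

\subsection{Uniform estimate along a slowly varying Maxwellian}

\begin{lemma}\label{L-apr}
There are $\delta_0,C>0$ with the following property. Let $I=(0,L)$, $L\ge1$, $\alpha_i\in[0,1]$, and let $P:\bar I\to\K$ be an $H^1$ function with $\|P'\|_\ul\le\delta_0$. If $g\in\W_a(I)$ satisfies
\[
v_3\partial_yg+\L_Pg=S,\qquad \B_ig=M_{P(y_i)}\bc_i\cdot\chi^e+b_i,
\]
then
\[
\sE(g)+|\bc_0|+|\bc_1|\le C\Big(\sA(S)+\sB(b_0)+\sB(b_1)+\sup_y|\FF_P[g]|\Big).
\]
\end{lemma}

\begin{proof}
If the right-hand side is finite, so is $\sE(g)$, by Lemma \ref{L-energy}. Taking half-range moments gives $|\bc_i|\le C(\sE(g)+\sB(b_i))$. So it is enough to bound $\sE(g)$.

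Suppose that this is impossible. Then there is a sequence of problems with $\sE(g_n)=1$, for which $\|P_n'\|_\ul$ and the four terms on the right tend to zero. Choose $\iota_n$ with $\sE_{\iota_n}(g_n)\ge\frac12$, and translate so that $y_{*,n}=0$.

Along a subsequence, the intervals converge to an interval $I_\infty$ of length at least one, $P_n$ converges locally uniformly to a constant $P$, and $\alpha_{i,n}$ and $\bc_{i,n}$ converge. To pass to the limit, we use affine changes of variable, tending to the identity, which fix those endpoints that stay finite. By \eqref{X1}, \eqref{X3} and the equation, $g_n$ is bounded in $\W_a$ on bounded subintervals. Let $g$ be a weak limit. Traces are weakly continuous, so $g$ satisfies the hypotheses of Lemma \ref{L-liou}. Therefore $g=0$, and $\bc_{i,n}\to0$ at each endpoint that stays finite.

Now consider the quantity $\sD$ of Lemma \ref{L-energy} for $g_n$ and $\iota_n$. Its first term tends to zero. Its boundary terms are at most $Ce^{-\hbar\sqrt{|y_{i,n}|}}(|\bc_{i,n}|+\sB(b_{i,n}))$, which tends to zero. Its last term tends to zero on bounded intervals, by the compactness noted after \eqref{lo}. It is uniformly small for large $|y|$, because $\||g_n|_\lo\|_\ul\le C$. Hence $\sE_{\iota_n}(g_n)\to0$, a contradiction.
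\end{proof}

\subsection{Existence and uniqueness for \eqref{LD}}

\begin{lemma}\label{L-LD}
Let $L$ and $P$ be as in Lemma \ref{L-apr}, with a smaller $\delta_0$, and let $\alpha_i\in(0,1]$. If $\sA(S)$ and $\sB(b_i)$ are finite, then \eqref{LD} has a unique solution $(g,\bc_0,\bc_1)\in\W_a(I)\times\R^8$, and
\[
\sE(g)+|\bc_0|+|\bc_1|\le C\big(\sA(S)+\sB(b_0)+\sB(b_1)+|\mathbf z|\big).
\]
\end{lemma}

\begin{proof}
{\bf Step 1. The estimate.} Write $\phi=\mathsf E(U)\chi$ with a $3\times5$ matrix $\mathsf E$. Testing the equation with $\Theta_P$ and using \eqref{adj}, we find
\begin{equation}\label{fluxODE}
\mathfrak f'+\mathfrak f=\langle S,\chi\rangle,\qquad
\mathfrak g'+\mathfrak g+\mathsf E\mathfrak f=\langle S,\psi\rangle+\int v_3(\partial_y\psi)g\d v .
\end{equation}
By Duhamel's formula and Lemma \ref{L-fun},
\[
\sA(\mathbf D_Pg)+\sup_y|\FF_P[g]|\le C\big(|\mathbf z|+\sA(S)+\delta_0\sE(g)\big).
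\]
Apply Lemma \ref{L-apr} with the source $S-\mathbf D_Pg$. For small $\delta_0$ this gives the estimate, hence uniqueness.

{\bf Step 2. A coercive auxiliary problem.} In this step and the next, bounds may depend on $L$ and $\alpha_i$. Put $w=e^{a|v|^2}$. By Lemma \ref{L-gard}, the operator $\mathcal Ag=-Q(M_P,g)+C\mathbf 1_{|v|\le R_0}g$ satisfies $\langle\mathcal Ag,w^2g\rangle\ge c|g|_{V_a}^2$. We solve
\begin{equation}\label{aux}
v_3\partial_yg+\mathcal Ag=S\in L^2(I;V_a^*),\qquad\B_ig=b_i .
\end{equation}

We use Lions' theorem \cite[Chapter III]{Li}. Let $\mathcal T$ be a normed space continuously embedded in a Hilbert space $\mathcal H$. Let $\mathsf b$ be a bilinear form on $\mathcal H\times\mathcal T$, continuous in its first argument, with $\mathsf b(h,h)\ge c\|h\|_{\mathcal T}^2$. Then each $\ell\in\mathcal T'$ equals $\mathsf b(g,\cdot)$ for some $g\in\mathcal H$ with $\|g\|\le C\|\ell\|$.

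Take $\mathcal H=L^2(I;V_a)$. Let $\mathcal T$ consist of the $h\in C_c^\infty(\bar I\times\R^3)$ with $h(y_i,Rv)=(1-\alpha_i)h(y_i,v)$ for $n_iv_3>0$. Its squared norm is $\|h\|_{\mathcal H}^2+\sum_i\int_{n_iv_3>0}|v_3|w^2h(y_i)^2\d v$. Set
\begin{align*}
\mathsf b(g,h)&=\int_I\Big(\langle\mathcal Ag,w^2h\rangle-\int w^2v_3g\,\partial_yh\d v\Big)\d y,\\
\ell(h)&=\int_I\langle S,w^2h\rangle\d y+\sum_i\int_{n_iv_3>0}|v_3|w^2b_ih(y_i)\d v .
\end{align*}
The form is coercive because $\alpha_i>0$. The resulting $g$ solves the equation in \eqref{aux}, so $g\in\W_a(I)$. Integration by parts then gives $\B_ig=b_i$. Uniqueness follows from \eqref{Green}, used as in Step 3 of the proof of Lemma \ref{L-energy}. Thus \eqref{aux} has a bounded solution operator $\mathcal S$.

{\bf Step 3. The Fredholm alternative.} With $\bc=(\bc_0,\bc_1)\in\R^8$, the problem \eqref{LD} is the fixed point equation
\begin{align*}
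g&=\mathcal S\Big(S+C\mathbf 1_{|v|\le R_0}g+Q(g,M)-\mathbf D_Pg,\ \big(M\bc_i\cdot\chi^e+b_i\big)_{i=0,1}\Big),\\
\bc&=\bc+\FF_P[g](0)-\mathbf z .
\end{align*}
The linear part of the right-hand side is compact on $\W_a(I)\times\R^8$. Indeed, $\mathbf 1_{|v|\le R_0}g$ and $Q(g,M)$ are controlled by the norm of $L^2(I;|\cdot|_\lo)$, and $\FF_P[g]$ is bounded in $H^1(I)$. So uniqueness implies existence.
\end{proof}

\section{Nonlinear problem \eqref{LP}: Proof of Theorem \ref{T1}}\label{S-NL}

Choose a bounded, relatively open neighborhood $\mathcal O$ of $\mathcal Z$ in $\mathbb T\times\R^7$ with the following three properties on $\overline{\mathcal O}$. The map $\G$ is defined. The profile $\bar P=(p,\bar U)$ solving the ODE in \eqref{Ft} stays in the interior of $\K_0$. The points $\m(\bar P|_{x=i})+n_it_i(0,k)$ lie in the interior of $\m(\K)$. This is possible because, on $\mathcal Z$, these points equal $\m^0(\bar P|_{x=i})(1,Z(U_i))$. Below, $(\bt,\zeta)\in\overline{\mathcal O}$ and $\eta$ is small.

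\medskip
{\bf Step 1. The damped nonlinear problem.} Let $\|r\|_\ul\le\eta^{1/2}$. We have $\eta L=t\le1$, and so $\eta\int_I|r|\d y\le2\|r\|_\ul$. By Gr\"onwall's inequality, \eqref{U-eq} has a solution with the initial value contained in $\zeta$, and
\[
P(y)\in\K_0,\qquad\|P'\|_\ul\le C\eta .
\]
The map $(\zeta,r)\mapsto U\in C(\bar I)$ has uniformly bounded first and second derivatives.

Let $\sE(g)\le\eta^{-1/2}$, and define $S$ and $b_i$ by \eqref{S}--\eqref{b}. We have $\sE(\C)\le C$ by \eqref{X4}. Hence $|\Delta_i-n_it_i(0,k)|\le C\eta^{1/2}$, and $\m_i+\Delta_i\in\m(\K)$. Taylor's formula gives
\begin{equation}\label{N}
\sB(\N)+\sB(\partial_\m\N)\le C|\Delta|^2,\qquad\sB(\partial_\Delta\N)\le C|\Delta| .
\end{equation}
Since $\eta\le t_i\le1$, we have $t_i^{-1}|\Delta_i|^2\le C$ and $\eta t_i^{-1}|\Delta_i|\le C\eta^{1/2}$. Together with Lemma \ref{L-fun}, this shows that $\sA(S)+\sB(b_i)\le C$. It also shows that $S$ and $b_i$ are Lipschitz functions of $g$ with constant $C\eta^{1/2}$.

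By Lemma \ref{L-LD} and the contraction principle, \eqref{LD} with these data and $\mathbf z=0$ has exactly one solution in the ball $\sE(g)\le\eta^{-1/2}$. It satisfies $\sE(g)\le C$.

This solution is a Lipschitz function of $(\zeta,r)$, with a uniform constant. To see this, subtract the problems for two nearby values of $(\zeta,r)$. Move the differences of $\L_P$, $\mathbf D_P$, $M_{P(y_i)}$ and $\FF_P$ into the data, and estimate them by Lemmas \ref{L-CE} and \ref{L-fun}. Then apply \eqref{N} and Lemma \ref{L-LD}.

\medskip
{\bf Step 2. Removal of the damping.} By \eqref{FC}, the vector $\int v_3\chi\C\d v$ does not depend on $U$. Also $\int v_3\psi\otimes\partial_U\C\d v=0$ by parity. Hence
\[
\langle S,\chi\rangle=0,\qquad\langle S,\psi\rangle=-\Lambda r+\eta\langle Q(h,h),\psi\rangle .
\]
The right-hand sides of \eqref{fluxODE} therefore vanish if and only if
\begin{equation}\label{r-eq}
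r=\eta\,\Lambda^{-1}\Big(\langle Q(h,h),\psi\rangle+\int v_3\big((\Xi+r)\cdot\partial_U\psi\big)g\d v\Big).
\end{equation}
By Step 1 and Lemma \ref{L-fun}, the expression multiplying $\eta$ is bounded and Lipschitz in $(\zeta,r)$ for the norm $\|\cdot\|_\ul$. So \eqref{r-eq} has exactly one solution $r=r(\zeta)$ with $\|r\|_\ul\le\eta^{1/2}$. Its norm and its Lipschitz constant are at most $C\eta$.

For this $r$, \eqref{fluxODE} and $\FF_P[g](0)=0$ give $\FF_P[g]=0$ on $I$. Thus $\mathbf D_Pg=0$. The function $F$ in \eqref{ansatz} solves the Landau equation, and its fluxes are $J=\eta k$.

\medskip
{\bf Step 3. The wall conditions and the mass.} By \eqref{half} and \eqref{FC}, the half-range moments of $\B_ih$ are $n_i(0,k)+\alpha_ie_i[h]=t_i^{-1}\Delta_i$. Those of $\N$ vanish. An element of $M\,\mathrm{span}\,\chi^e$ is determined by its half-range moments, so $M\bc_i\cdot\chi^e=t_i^{-1}\Delta_i\cdot\partial_\m M[\m_i]$. It follows that
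\[
\B_iF=\alpha_iM[\m_i+\Delta_i].
\]
The first entry of $\m_i+\Delta_i$ is the outgoing mass flux of $F$. Hence the reflection law holds exactly when $\pi_i(\m_i+\Delta_i)=0$, where $\pi_i(\m)=(\m^1,\m^2,\m^3)-\m^0Z(U_i)$. Therefore $F$ solves \eqref{LP} if and only if $\zeta$ is a zero of
\[
\widetilde\G(\zeta)=\Big(\pi_0(\m_0+\Delta_0),\ \pi_1(\m_1+\Delta_1),\ \int_0^1\Big(\frac pT+\eta\int g\d v\Big)\d x-1\Big).
\]
By Steps 1 and 2, the size and the local Lipschitz constant of $\widetilde\G-\G_\bt$ are at most $C\eta$.

Let $\mathcal O_\bt$ be the section of $\mathcal O$ at $\bt$. On the compact set $\overline{\mathcal O}\setminus\mathcal O$ we have $|\G|\ge c$. By homotopy invariance, the Brouwer degree $\deg(\G_\bt,\mathcal O_\bt,0)$ does not depend on $\bt$. By Lemma \ref{L-fluid} it equals $\pm1$ at $\bt=(1,0,0)$. For small $\eta$ the map $\widetilde\G$ has the same degree, so it has a zero.

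Fix any zero. Then $|\G_\bt(\zeta)|\le C\eta$ and $|U-\bar U|\le C\eta$. Together with \eqref{X1}, this proves property (1). The last assertion of the theorem follows from the compactness of $\overline{\mathcal O}$.

\medskip
{\bf Step 4. Nonnegativity.} Let $w=e^{a|v|^2}$ and $f=wF_-$. Since $Q$ is local in its second argument, Lemmas \ref{L-coef} and \ref{L-gard} give
\[
\langle Q(F,F),w^2F_-\rangle=-\langle Q(F,F_-),w^2F_-\rangle\ge(c-C\eta)|f|_V^2-C\int_{|v|\le R_0}f^2\d v .
\]
For every $y$ we have $\|F(y)-M_{P(y)}\|_{L^1}\le C\eta$. So the set $\{|v|\le R_0:F(y,v)<0\}$ has measure at most $C\eta$. By the H\"older and Sobolev inequalities, the last integral is at most $C\eta^{2/3}|f|_V^2$.

On the other hand, $\B_iF\ge0$ implies $f(y_i,v)\le f(y_i,Rv)$ for incoming $v$. The second identity in \eqref{Green}, used with a radial cutoff, then gives $\int_I\langle v_3\partial_yF,w^2F_-\rangle\d y\le0$. Hence $f=0$.

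\medskip
{\bf Step 5. The Knudsen layers.} We now know that $\FF_P[g]=0$, $\sA(S)\le C\eta$ and $\sB(b_i)\le C$. For $0<\lambda\le a/8$ put
\[
\theta=\min\big\{\lambda\sigma(\min\{y,L-y\},v),\ \log\eta^{-1}\big\},\qquad
\omega=\theta(y,0)-\theta(y,v),\qquad\tilde g=e^\theta g .
\]
By Lemma \ref{L-w}, $0\le\omega\le\lambda|v|^2$, $|v_3\partial_y\theta|\le C\lambda\jv^{-1}$ and $|\nabla\theta|_\AA\le C\lambda\jv^{-1/2}$. The function $\tilde g$ satisfies the same boundary conditions as $g$, because $\theta=0$ at the plates. With $A=A[M]$ and $B=B[M]$,
\begin{align*}
v_3\partial_y\tilde g+\L_P\tilde g={}&e^\theta S+v_3(\partial_y\theta)\tilde g-\nabla\cdot(\tilde gA\nabla\theta)-\nabla\theta\cdot\big(A\nabla\tilde g-\tilde gA\nabla\theta-B\tilde g\big)\\
&+e^{-\omega}Q\big((e^\omega-1)\tilde g,M\big)+(e^{-\omega}-1)Q(\tilde g,M).
\end{align*}

We have $\sA(e^\theta S)\le C\eta^{-1}\sA(S)\le C$. By \eqref{X1}, $|(e^\omega-1)\tilde g|_\sharp\le C\lambda\sE(\tilde g)$. In the last term, the factor $|e^{-\omega}-1|\le\lambda|v|^2$ is absorbed by $M$. Thus every term other than $e^\theta S$ has $\sA$-norm at most $C\lambda\sE(\tilde g)$. Since $e^\omega\tilde g=e^{\theta(y,0)}g$, we also have
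\[
|\FF_P[\tilde g]|=|\FF_P[(e^\omega-1)\tilde g]|\le C\lambda\sE(\tilde g).
\]
For small $\lambda$, Lemma \ref{L-apr} gives $\sE(\tilde g)\le C$. Therefore $|g(y)|_\sharp=e^{-\theta(y,0)}|e^\omega\tilde g(y)|_\sharp\le Ce^{-\theta(y,0)}$. This is \eqref{layer}, and Theorem \ref{T1} is proved. \qed

\section{Solutions close to local equilibrium: Proof of Theorem \ref{T2}}\label{S-uni}

Let $F$ be a solution satisfying \eqref{LTE}, and let $\hat P(y)=(\hat p,\hat U)$ realize the minimum there. The constants below are independent of $\delta$.

\medskip
{\bf Step 1. Choice of the Maxwellian.} The constant $p=\int v_3^2F\d v$ satisfies $|p-\hat p|\le C\delta$, and $|J|\le C\delta$. We determine $U(y)$ from
\begin{equation}\label{mod}
\int v_3\psi_{(p,U)}F(y)\d v=0 .
\end{equation}
Differentiating the identity $\int v_3\psi_PM_P\d v=0$ gives $\int v_3(\partial_U\psi)M\d v=-\Lambda$. By the implicit function theorem, \eqref{mod} has exactly one solution within a fixed distance of $\hat U(y)$, and it satisfies $|U-\hat U|\le C\delta$.

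The function $F$ is continuous in $y$ with values in $L^2(|v_3|\d v)$, so the local oscillation of $\hat P$ is at most $C\delta$. The left-hand side of \eqref{mod} is $H^1$ in $y$, with values in the $C^2$ functions of $U$. It follows that $U\in H^1(I)$.

Put $P=(p,U)\in\K$ and $H=F-M_P$. Then $|H|_\sharp\le C\delta$, $\FF_P[H]=\FF_P[\C(P,J)]$, and
\begin{equation}\label{H-eq}
v_3\partial_yH+\L_PH=-v_3M\phi\cdot U'+Q(H,H).
\end{equation}
Testing with $\psi$ gives
\begin{equation}\label{H-U}
\Lambda\big(U'-\Xi(U,J)\big)=\langle Q(H,H),\psi\rangle+\int v_3(U'\cdot\partial_U\psi)H\d v .
\end{equation}
In particular $|U'|\le C(|J|+\delta|H|_{V_a})$. By Lemma \ref{L-fun}, the right-hand side of \eqref{H-eq} has $\sA_\iota$-norm at most $C(|J|+\delta\sE_\iota(H))$.

\medskip
{\bf Step 2. The fluxes control the deviation from equilibrium.} Let $\varrho_i$ be the outgoing mass flux of $F$, and $\Delta_i=\varrho_i(1,Z(U_i))-\m_i$. Since $|\varrho_i-\m_i^0|\le C\delta$, the point $\m_i+\Delta_i$ lies in $\m(\K)$. The reflection law and \eqref{half} give
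\begin{equation}\label{H-b}
\B_iH=\alpha_i\Delta_i\cdot\partial_\m M[\m_i]+\alpha_i\N(\m_i,\Delta_i),\qquad
\alpha_i\Delta_i=n_i(0,J)+\alpha_ie_i[H].
\end{equation}
In particular $\sB(\B_iH)\le C$.

Apply Lemma \ref{L-energy} to \eqref{H-eq} for a fixed $\iota$. The quantity $\sE_\iota(H)$ is finite because $\varsigma>0$. By \eqref{lo}, $|H|_\lo\le\tau|H|_{V_a}+C_\tau\delta$. Choosing $\tau$ and $\delta$ small, we get $\sE(H)\le C$. Hence $\|U'\|_\ul\le C\delta\le\delta_0$.

Next, $|\Delta_i|\le C$ and $\alpha_i|\Delta_i|\le C\delta$. So \eqref{N} and \eqref{H-b} yield
\[
\sB(\alpha_i\N)\le C|\Delta_i|\big(|J|+\alpha_i|e_i[H]|\big)\le C\big(|J|+\delta\sE(H)\big).
\]
Lemma \ref{L-apr} now gives $\sE(H)\le C(|J|+\delta\sE(H))$. Using \eqref{H-U} again, we conclude that
\begin{equation}\label{H-J}
\sE(H)\le C|J|,\qquad\|U'-\Xi(U,J)\|_\ul\le C|J|^2 .
\end{equation}

\medskip
{\bf Step 3. The size of the fluxes.} The second identity in \eqref{H-b} gives $|J|\le C\alpha_i$. Introduce the classical Crocco variables
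\begin{equation}\label{Y}
Y(U)=\big(\mu_*u,\ \kappa_*T+\tfrac12\mu_*|u|^2\big),\qquad\text{for which}\quad \partial_UY\,\Xi(U,k)=-T^{-5/2}k .
\end{equation}
Integrate $Y(U)'$ over $I$ and use \eqref{H-J}. This gives $cL|J|-CL|J|^2\le C$. Since $|J|\le C\delta$, we get $|J|\le C\eps$. Altogether $|J|\le C\eta$.

\medskip
{\bf Step 4. Identification and uniqueness.} Set
\[
k=J/\eta,\qquad g=H/\eta-\C(P,k),\qquad r=U'/\eta-\Xi(U,k),\qquad\zeta=(p,U(0),k).
\]
Then $|k|+\sE(g)\le C$, $\|r\|_\ul\le C\eta$ and $\FF_P[g]=0$. By \eqref{H-b}, the present $\Delta_i$ agrees with \eqref{Delta}. By \eqref{H-eq}--\eqref{H-b}, $g$ solves \eqref{LD} with the data \eqref{S}, \eqref{b} and $\mathbf z=0$, and $r$ solves \eqref{r-eq}.

Moreover, $(p,U,k)$ solves \eqref{Ft} up to errors $O(\eta)$, the error in the ODE being measured in $L^1(0,1)$. As $\eta\to0$, every limit point of such pairs $(\bt,\zeta)$ lies in $\mathcal Z$. Thus $(\bt,\zeta)\in\mathcal O$ if $\eta_0$ is small. By the uniqueness in Steps 1 and 2 of Section \ref{S-NL}, $F$ is the function constructed there from $\zeta$, and $\widetilde\G(\zeta)=0$. Steps 3--5 of that section prove the first assertion.

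For the second assertion take $\delta\le t_*/2$, and note that $t_i\le\eps/\alpha_i$. Then $\bt$ lies in a compact set on which, by Lemma \ref{L-fluid}, $\G_\bt$ has a unique and nondegenerate zero $\zeta_*$. On a ball of fixed radius about $\zeta_*$,
\[
|\G_\bt(\zeta)-\G_\bt(\tilde\zeta)|\ge c|\zeta-\tilde\zeta| .
\]
On the rest of $\mathcal O_\bt$ we have $|\G_\bt|\ge c$. Recall that $\widetilde\G-\G_\bt$ is $O(\eta)$ in size and in Lipschitz constant. So $\widetilde\G$ has exactly one zero, and $|\zeta-\zeta_*|\le C\eta$. The corresponding solution satisfies \eqref{LTE} when $C\eta_0\le\delta$. The two estimates follow, since $J=\eta k$. \qed

\section{Trace and Hardy inequalities: Proof of Lemma \ref{L-trace}}\label{S-trace}

{\bf Step 1. Approximation.} Multiply $f$ by a radial cutoff in $v$. Extend it slightly beyond $I$ by a dilation or translation in $y$, and mollify in $y$. The resulting functions are smooth in $y$ with values in $V$, and they have bounded support in $v$. They approximate $f$ in $\W_0(I)$ and in $L^2(|v_3|\d v\d y)$.

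For fixed $\varsigma$, the norm $[\cdot]$ is equivalent to that of $L^2(I;V)$. So the best constant $K$ converges as well, and it suffices to prove \eqref{TH} for such functions. Applied to differences, \eqref{TH} then gives the continuity in $y$. The identities \eqref{Green} pass to the limit, since $f\mapsto f_-$ is continuous on $V$.

\medskip
{\bf Step 2. The trace.} Let $\Upsilon(v_3)\in[0,1]$ be smooth, equal to one for $|v_3|\le1$ and to zero for $|v_3|\ge2$. Define
\[
\Pi f(v)=(\Upsilon f)(\bar v,2v_3),\qquad\Pi^th(v)=\tfrac14\Upsilon(v_3)\,h(\bar v,v_3/2).
\]
Then $\int v_3(\Pi f)h\d v=\int v_3f\,\Pi^th\d v$. The norm of $\Pi$ on $L^2(|v_3|\d v)$ is at most $\frac12$. In the strip $|v_3|\le2$,
\begin{equation}\label{strip}
|\xi|_\AA^2\sim\langle\bar v\rangle^{-3}\big(\xi_1^2+\xi_2^2+(v_1\xi_2-v_2\xi_1)^2\big)+\langle\bar v\rangle^{-1}\xi_3^2,\qquad \xi=(\xi_1,\xi_2,\xi_3).
\end{equation}
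Also, $d$ changes at most by a factor $2$ when $v_3$ is doubled. Hence $\Pi$ and $\Pi^t$ are bounded for $[\cdot]$, uniformly in $\iota$.

The function $f-\Pi f$ has zero trace on $\{v_3=0\}$. Therefore $q=\mathrm{sgn}(v_3)(f-\Pi f)$ takes values in $V$, and $[q]\le C[f]$. We compute
\[
\partial_y\int|v_3|(f-\Pi f)^2\d v=2\langle v_3\partial_yf,\ q-\Pi^tq\rangle .
\]
The integral on the left is comparable to $\int|v_3|f^2\d v$. Integrate between two points, and average one of them over a unit interval. We obtain
\begin{equation}\label{tr}
\Tr(f)^2\le C\iint|v_3|f^2\d v\d y+CK[f].
\end{equation}

\medskip
{\bf Step 3. The Hardy term.} Put $\hat f=\Upsilon f$. For $\pm(y-y_*)>0$,
\[
\partial_y\int\frac{v_3^2}D\hat f^2\d v=2\Big\langle v_3\partial_yf,\ \Upsilon\frac{v_3}D\hat f\Big\rangle\mp\frac13\int\frac{v_3^2\hat f^2}{\langle\bar v\rangle D^4}\d v .
\]
We have $|v_3/D|\le1$ and $|\nabla(v_3/D)|\le C/d$, so $[\Upsilon v_3D^{-1}\hat f]\le C[f]$. Integrate on each side of $y_*$ and drop the nonnegative terms at the far ends. This gives
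\begin{equation}\label{ha}
\iint\frac{v_3^2\hat f^2}{\langle\bar v\rangle D^4}\d v\d y\le C\Tr(f)^2+CK[f].
\end{equation}

Next, $\partial_{v_3}(v_3D^{-2})=D^{-2}-2|v_3|^3D^{-5}\ge D^{-2}-2v_3^2D^{-4}$. An integration by parts yields
\[
\int\frac{\hat f^2}{D^2}\d v_3\le\int|\partial_{v_3}\hat f|^2\d v_3+3\int\frac{v_3^2\hat f^2}{D^4}\d v_3 .
\]
Multiply by $\langle\bar v\rangle^{-1}$ and integrate in $(y,\bar v)$. Use \eqref{strip}, \eqref{ha} and $d^{-2}f^2\le f^2+D^{-2}\hat f^2$. We get
\[
[f]^2\le C\big(\|f\|_{L^2(I;V)}^2+\Tr(f)^2+K[f]\big).
\]
Together with \eqref{tr} and Young's inequality, this proves \eqref{TH}. \qed

\section{Properties of the collision operator: Proof of Lemmas \ref{L-coef}--\ref{L-CE}}\label{S-Q}

Throughout this section we use
\begin{equation}\label{Aform}
\xi\cdot A[f](v)\xi=\int\frac{|(v-v_*)\times\xi|^2}{|v-v_*|^3}f(v_*)\d v_* .
\end{equation}

\subsection{Bounds on the coefficients: Proof of Lemma \ref{L-coef}}

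The kernel in \eqref{Aform} is at most $C\langle v_*\rangle^5|\xi|_\AA^2$ if $|v-v_*|\ge1$. It is at most $C|v-v_*|^{-1}\langle v_*\rangle^3|\xi|_\AA^2$ otherwise. With $\tilde f=\jv^5|f|$ and $\mathsf k_j=|v|^{-j}\mathbf 1_{|v|<1}$, we therefore have
\[
|\xi\cdot A[f]\xi|\le C\big(\|\tilde f\|_{L^1}+\mathsf k_1*\tilde f\big)|\xi|_\AA^2,\qquad
|B[f]|\le C\jv^{-2}\|\tilde f\|_{L^1}+C\jv^{-5}\,\mathsf k_2*\tilde f .
\]
Recall that $\AA^{-1}\le\jv^3\mathrm{Id}$, and note that $\|\jv^{-3/2}h\|_{L^6}\le C|h|_V$. It thus suffices to prove
\[
\|\tilde f\|_{L^1}+\|\mathsf k_1*\tilde f\|_{L^\infty}+\|\mathsf k_2*\tilde f\|_{L^3}\le C\mathcal N(f).
\]

The $L^1$ bound follows from the Cauchy--Schwarz inequality in both cases. For $\mathcal N=|\cdot|_\lo$, the other two bounds follow from Young's inequality, since $\mathsf k_1\in L^2$ and $\mathsf k_2\in L^{6/5}$.

For $\mathcal N=|\cdot|_\sharp$ put $\nu=\frac12-\hbar\in(0,\frac12)$. The fractional Hardy inequality in the variable $v_3$ gives $\|z^{-\nu}h\|_{L^2}\le C_\nu\|h\|_{H^\nu}$. By duality, $\|\tilde f\|_{H^{-\nu}}\le C|f|_\sharp$. The Fourier transforms of $\mathsf k_1$ and $\mathsf k_2$ are
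\[
4\pi\frac{1-\cos|\xi|}{|\xi|^2}\qquad\text{and}\qquad\frac{4\pi}{|\xi|}\int_0^{|\xi|}\frac{\sin\tau}\tau\d\tau .
\]
Hence $\mathsf k_1*\tilde f\in H^{2-\nu}\subset L^\infty$ and $\mathsf k_2*\tilde f\in H^{1-\nu}\subset L^3$, with the required bounds. \qed

\subsection{Coercivity at large velocities: Proof of Lemma \ref{L-gard}}

Write $A=A[M]$, $B=B[M]$ and $\xi=\nabla\log w$. Since $w\nabla g=\nabla f-\xi f$ and $\nabla\cdot B=-8\pi M$,
\[
-\langle Q(M,g),w^2g\rangle=\int\nabla f\cdot A\nabla f\d v-\int\big(\xi\cdot B+\xi\cdot A\xi+4\pi M\big)f^2\d v .
\]
Restricting \eqref{Aform} to $|v_*|\le1$ and expanding the square gives $A\ge c\AA$. The previous proof gives $A\le C\AA$ and $|B|\le C\jv^{-2}$. So the terms containing $\xi_1$ are bounded as stated.

Let $\rho=p/T$. As $|v|\to\infty$, uniformly on the compact set,
\[
|v|\,v\cdot B=-2\rho+o(1),\qquad
|v|\,v\cdot Av=\int\frac{|v|\,|v\times v_*|^2}{|v-v_*|^3}M(v_*)\d v_*\le\rho(2T+|u|^2)+o(1).
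\]
For $\xi_0=2\beta v$ it follows that
\[
-|v|\big(\xi_0\cdot B+\xi_0\cdot A\xi_0+4\pi M\big)\ge4a_1\rho\big(1-a_2(2T+|u|^2)\big)-o(1).
\]
The right-hand side is bounded below by a positive constant for $|v|\ge R_0$. \qed

\subsection{The Burnett functions: Proof of Lemma \ref{L-CE}}

Fix $P_0\in\mathcal P$, and translate $v$ so that its velocity is zero. Let $1/4T<\beta<1/2T$, where $T$ is its temperature. By Lemmas \ref{L-coef} and \ref{L-gard} and by \eqref{lo}, the operator $\L_{P_0}:V_\beta\to V_\beta^*$ is the sum of an isomorphism and a compact operator. Its kernel is $M\,\mathrm{span}\,\chi$. Its range therefore has codimension five, so it equals $\{S:\langle S,\chi\rangle=0\}$.

Thus $\L_{P_0}$ is an isomorphism between the subspaces of $V_\beta$ and $V_\beta^*$ annihilated by $\chi$. These subspaces do not depend on $P$. Near $P_0$, the operator $\L_P$ depends smoothly on $P$, by Lemma \ref{L-coef}. The functions $v_3\phi M$ are annihilated by $\chi$, by parity and because $\int v_3^2M\d v=p$ does not depend on $U$.

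Hence $M_P\psi_P$ is well defined, and it is smooth near $P_0$ with values in $V_\beta$. Since $\beta$ can be taken arbitrarily close to $1/2T$, both smoothness assertions follow. The identities \eqref{adj} hold for $g\in C_c^\infty$ by symmetry, and extend to $V_a$ by density.

The operator $\L_P$ commutes with the orthogonal transformations of $v-u$. So $\psi$ is odd in $v_3$, $\Lambda$ is diagonal, and $\Lambda_{11}=\Lambda_{22}$. Also $\Lambda_{jj}=\langle\L_P(M\psi_j),\psi_j\rangle>0$. In the variable $(v-u)/\sqrt T$, the operator $\L_P$ is $pT^{-5/2}$ times a fixed operator. This gives $\mu=\mu_*T^{5/2}$ and $\kappa=\kappa_*T^{5/2}$.

It remains to prove \eqref{coer}. Lemmas \ref{L-coef} and \ref{L-gard} give
\[
\langle\L_Pg,g/M\rangle\ge c|g|_{V_{1/4T}}^2-C|g|_\lo^2 .
\]
If \eqref{coer} failed, compactness and weak lower semicontinuity would produce $g\ne0$ in the null space with $\FF_P[g]=0$. Write $g=M(\gamma_0+\gamma_1v_3+\xi\cdot\phi)$. Then
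\[
\int v_3g\d v=\gamma_1p,\qquad\int v_3^2g\d v=\gamma_0p,\qquad\int v_3\psi g\d v=\Lambda\xi .
\]
So $g=0$, a contradiction. \qed

\section{Properties of the limit system: Proof of Lemma \ref{L-fluid}}\label{S-fluid}

{\bf Step 1. A priori bounds.} Let $(p,U,k)$ solve \eqref{Ft}, and put $r_i=t_i\sqrt{2\pi T(i)}/p$. We join $U_0$ to $U_1$ by a path with parameter $\tau\in[0,\tau_*]$, made of three pieces. On the first, $Z(U)$ moves with velocity $-k$ for a time $r_0$, from $Z(U_0)$ to $Z(U(0))$. The second is the profile itself, with $\mathrm d\tau=t\d x/\mu(T)$. On the third, $Z(U)$ moves with velocity $-k$ for a time $r_1$. Along the whole path,
\[
\frac{\mathrm du}{\mathrm d\tau}=-\bar k,\qquad
\gamma\,\frac{\mathrm dT}{\mathrm d\tau}=-q,\qquad
q:=k_3-u\cdot\bar k,\qquad\frac{\mathrm dq}{\mathrm d\tau}=|\bar k|^2,
\]
where $\gamma=\kappa_*/\mu_*$ on the middle piece and $\gamma=2$ on the others.

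Thus $u$ stays on the segment $[u_0,u_1]$, and $\tau_*\bar k=u_0-u_1$. Since $q$ is nondecreasing, $T\ge\min\{T_0,T_1\}$. The oscillation of $\tau_*q$ equals $|u_0-u_1|^2$. Either $q$ vanishes somewhere, or $T$ is monotone and $\tau_*\min|q|\le C|T_0-T_1|$. In both cases $\tau_*\max|q|\le C$, and so $T\le C$.

The mass condition puts $p$ between $\min T$ and $\max T$. Since $t+t_0+t_1=1$, we get $\tau_*\ge c$, and finally $|k|\le C$. This proves the compactness assertions.

\medskip
{\bf Step 2. The case $t_0+t_1\le t_*$.} First let $\bt=(1,0,0)$. The map $Y$ in \eqref{Y} is a diffeomorphism onto the convex set $\{2\mu_*Y_3>Y_1^2+Y_2^2\}$, and the ODE reads $T^{5/2}\partial_xY=-k$. Its trajectories are straight lines. So any two points $Y^0,Y^1$ are the values at $x=0,1$ of exactly one solution, namely the one with
\[
k=(Y^0-Y^1)\int_0^1T\big((1-\tau)Y^0+\tau Y^1\big)^{5/2}\d\tau .
\]
Hence $(U(0),k)\mapsto(U(0),U(1))$ has a smooth inverse. The mass condition then determines $p$, and it has a nonzero derivative in $p$. So $\G_\bt$ has exactly one zero, and it is nondegenerate. By Step 1 and the implicit function theorem, the same holds when $t_0+t_1\le t_*$, for some $t_*>0$.

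\medskip
{\bf Step 3. The case $u_0=u_1$.} By Step 1, $\bar k=0$ and $u\equiv u_0$ at any zero. The momentum equations, linearized at such a zero, give $\tau_*\,\mathrm d\bar k=0$ and then $\mathrm du(0)=0$. Hence we may restrict both $\G_\bt$ and its differential to $\bar k=0$, $u(0)=u_0$.

Put $\ell=k_3/p$, and use the mass variable $m=p\int_0^xT^{-1}$, with value $m_1$ at $x=1$. The ODE is equivalent to
\[
T^{5/2}=T(0)^{5/2}-\frac{5t\ell}{2\kappa_*}\,m,\qquad p=\int_0^{m_1}T\d m .
\]
Write $\vartheta_i$ for the temperature at $x=i$. The equation $\G_\bt=0$ becomes $m_1=1$ and
\[
t_0\ell=\sqrt{\frac2\pi}\,\frac{T_0-\vartheta_0}{\sqrt{\vartheta_0}},\qquad
t_1\ell=\sqrt{\frac2\pi}\,\frac{\vartheta_1-T_1}{\sqrt{\vartheta_1}},\qquad
t\ell-\frac{2\kappa_*}5\big(\vartheta_0^{5/2}-\vartheta_1^{5/2}\big)=0 .
\]

The function $\vartheta\mapsto(\vartheta-T_i)/\sqrt\vartheta$ is an increasing diffeomorphism from $\R_+$ onto $\R$. So the first two equations define smooth functions $\vartheta_i(\ell)$ with $\partial_\ell\vartheta_0\le0\le\partial_\ell\vartheta_1$. The inequality for $\vartheta_i$ is strict when $t_i>0$. The left-hand side of the third equation then has a positive derivative in $\ell$, and it takes both signs.

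This determines $\ell,\vartheta_0,\vartheta_1$, and then $p$ and $k_3$. The same chain of equations shows that the linearized system has only the trivial solution. \qed

\end{document}
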